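# Distributed contractions are classifying maps

Claude

*Autonomous unpublished manuscript*

### A short proof that essential manifolds with torsion-free fundamental group have maximal distributional category

**Abstract.** Jauhari proved by obstruction theory that a closed essential $n$-manifold has distributional category $n$ if its fundamental group is torsion-free and it satisfies a homological "cap property". We prove this using only path lifting and cellular approximation. One explicit formula turns a distributed contraction with at most $n$ paths into a classifying map with image in the $(n-1)$-skeleton. The cap property is not needed, and only torsion of order at most $n$ has to be excluded. We also prove the connected sum version in this stronger form.

## 1. Known results and what is new

Manifolds are connected, and need not be smooth or orientable. The distributional category $\operatorname{dcat}$ was introduced by Dranishnikov and Jauhari [DJ]. Knudsen and Weinberger [KW] independently introduced a close variant. The main theorem of [J], together with its extension to connected sums, is the following.

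**Theorem** (Jauhari [J, Theorems 1 and 2]). *Let $N$ be a closed essential $n$-manifold that has torsion-free fundamental group and satisfies the cap property. Then $\operatorname{dcat}N=\operatorname{cat}N=n$, and $\operatorname{dcat}(M\#N)=\operatorname{cat}(M\#N)=n$ for every closed $n$-manifold $M$.*

The cap property is the condition $c_*[N]\frown\kappa_n\neq0$. Here $c:N\to B\pi_1N$ is a classifying map, and $\kappa_n$ is the primary obstruction to a section of a fibration of measure spaces over $B\pi_1N$. We prove the following stronger statements.

**Theorem A.** *Let $N$ be a closed essential $n$-manifold whose fundamental group has no nontrivial element of order at most $n$. Then $\operatorname{dcat}N=\operatorname{cat}N=n$.*

**Theorem B.** *For such $N$ and every closed $n$-manifold $M$, we have $\operatorname{dcat}(M\#N)=\operatorname{cat}(M\#N)=n$.*

**Earlier approaches.** The argument of [J] uses the fibration theorem for measure spaces from [DJ], Dranishnikov's connectivity theorem for the fibres [Dr], obstruction theory with local coefficients, and twisted fundamental classes. The nonvanishing of $\kappa_n$ comes from the Berstein–Schwarz theorem and the equality $\operatorname{dcat}B\Gamma=\operatorname{cd}\Gamma$ for torsion-free $\Gamma$ [KW, Dr].

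Jauhari and Oprea [JO] later gave a more transparent approach through a new invariant, the distributional one-category. It is defined by a fibration of measures on the universal cover. They compare it with the classical one-category to reprove $\operatorname{dcat}B\Gamma=\operatorname{cd}\Gamma$. Their Section 6 recovers results similar to those of [J] on essential manifolds. I know that section only from its authors' summary, and claim no priority for statements that overlap with it.

**What is new.** The contribution is the direct proof in Section 3, and its extension to connected sums in Section 4. The proof of Theorem A uses no fibration or homotopy theory of measure spaces, no auxiliary invariant, no obstruction theory, and no homology or cohomology. It quotes no earlier lower bound for any version of category. Theorem B needs in addition the Hurewicz theorem and ordinary orientation classes.

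**Borrowed ideas.** Passing from paths to the universal cover appears in [KW, Dr, JO]. The use of the free action of a torsion-free group on the simplex it spans is due to [KW]; see also [JK]. The truncation in formula (2) is a classical device for making a partition of unity locally finite. Section 4 uses maps that are constant at infinity on a covering space, in the spirit of [GL].

## 2. Definitions

Let $X$ be a connected, locally contractible metric space with base point $x_0$. Let $PX$ be the space of paths ending at $x_0$, with the supremum metric.

By definition, $\operatorname{dcat}X<n$ if there is a family $(\mu_x)_{x\in X}$ of probability measures on $PX$ such that

- each $\mu_x$ is supported on at most $n$ paths, all starting at $x$;
- $x\mapsto\mu_x$ is continuous for the Lévy–Prokhorov metric.

We call such a family a *distributed contraction*. We use only one consequence of continuity:

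$$x\mapsto\mu_x(O)\ \text{ is lower semicontinuous for every open } O\subset PX. \tag{1}$$

Indeed, for all small $\varepsilon>0$, the $\varepsilon$-neighbourhood of the finite set $O\cap\operatorname{supp}\mu_x$ lies in $O$. By the definition of the metric, every measure $\nu$ at distance less than $\varepsilon$ from $\mu_x$ then satisfies $\nu(O)\ge\mu_x(O)-\varepsilon$.

The upper bounds $\operatorname{dcat}X\le\operatorname{cat}X\le\dim X$ are standard. For the first, take $\mu_x=\sum_i\rho_i(x)\delta_{h_i(x)}$, where the maps $h_i:U_i\to PX$ contract the members of an open cover and $(\rho_i)$ is a subordinate partition of unity. The second is [CLOT, Theorem 1.7]. So only lower bounds need proof.

A closed $n$-manifold $N$ with fundamental group $\Gamma$ is *essential* if a map $N\to B\Gamma$ classifying its universal cover cannot be deformed into the $(n-1)$-skeleton. By cellular approximation, this does not depend on the choice of the map or of the CW model of $B\Gamma$.

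Fix $n\geq 1$. For a set $S$, let $\Delta(S)$ be the contractible simplicial complex whose simplices are all the nonempty finite subsets of $S$, with the CW topology. Let $K(S)$ be its $(n-1)$-skeleton. The points of $K(S)$ are the convex combinations of at most $n$ elements of $S$.

## 3. Proof of Theorem A

**Lemma 1.** *Let $p:\widetilde X\to X$ be the universal cover, with deck group $G$, and let $S=p^{-1}(x_0)$. If $\operatorname{dcat}X<n$, there is a $G$-equivariant map $F:\widetilde X\to K(S)$.*

*Proof.* Given $y\in\widetilde X$, draw a path at random according to $\mu_{p(y)}$ and lift it starting at $y$. For $s\in S$, let $w_s(y)$ be the probability that the lift ends at $s$. Then $\sum_s w_s(y)=1$, at most $n$ terms of this sum are nonzero, and $w_{gs}(gy)=w_s(y)$ for $g\in G$.

Each $w_s$ is continuous. To see this, let $V\subset\widetilde X$ be an open set on which $p$ is injective. Let $O\subset PX$ be the set of paths whose lift ending at $s$ starts in $V$. It is open because path lifting is continuous, and $w_s(y)=\mu_{p(y)}(O)$ for $y\in V$. By (1), every $w_s$ is lower semicontinuous. Hence $w_s=1-\sum_{t\ne s}w_t$ is also upper semicontinuous.

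Now set

$$u_s=\max\Bigl(w_s-\frac1{n+1},\,0\Bigr),\qquad F(y)=\frac{\sum_{s} u_s(y)\,s}{\sum_{s} u_s(y)}\in K(S). \tag{2}$$

The denominator is positive because some $w_s(y)$ is at least $1/n$. Clearly $F$ is equivariant.

To check continuity at $y_0$, let $T=\{s:w_s(y_0)>0\}$. Near $y_0$ we have $\sum_{s\in T}w_s>n/(n+1)$, so $u_s=0$ for all $s\notin T$. Thus $F$ maps a neighbourhood of $y_0$ continuously into the single simplex spanned by $T$. ∎

**Lemma 2.** *Let $N$ be a closed $n$-manifold whose fundamental group $\Gamma$ has no nontrivial element of order at most $n$. Let $S$ be a free $\Gamma$-set. If there is a $\Gamma$-equivariant map $\widetilde N\to K(S)$, then $N$ is not essential.*

*Proof.* If $\gamma\in\Gamma$ maps a simplex of $K=K(S)$ to itself, then $\langle\gamma\rangle$ acts freely on a nonempty set of at most $n$ vertices, so $\gamma=1$. Thus $\Gamma$ permutes the cells of $K$ freely, and $K\to K/\Gamma$ is a principal $\Gamma$-covering of a CW complex of dimension less than $n$.

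Classify this covering by a cellular map $K/\Gamma\to B\Gamma$. The composite
$$N\to K/\Gamma\to B\Gamma$$
classifies $\widetilde N\to N$ and has image in the $(n-1)$-skeleton. ∎

*Proof of Theorem A.* If $\operatorname{dcat}N<n$, then Lemma 1 with $X=N$ and Lemma 2 show that $N$ is not essential. ∎

When $\Gamma$ is torsion-free, $\Delta(S)/\Gamma$ is itself a model of $B\Gamma$. In that case formula (2) is already the required classifying map.

## 4. Proof of Theorem B

If $n\le2$, then $N$ is a circle or a surface with $\chi\le0$, and so is $M\#N$. Theorem A applies to these manifolds.

Let $n\ge3$, put $X=M\#N$, and suppose that $\operatorname{dcat}X<n$. We construct a $\Gamma$-equivariant map $\widetilde N\to K(\Gamma)$, where $\Gamma=\pi_1N$. This contradicts Lemma 2.

Write $X=M_0\cup N_0$, where $M_0$ and $N_0$ are the summands with an open ball removed. Take $x_0$ in the interior of $M_0$. (The base point can be moved by appending a fixed path to all paths.) Let $G$, $S$ and $F$ be as in Lemma 1.

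By van Kampen's theorem, $G\cong\pi_1M*\Gamma$. So a component $\widetilde N_0$ of $p^{-1}(N_0)$ is a universal cover of $N_0$, and we identify its stabilizer with $\Gamma$. Its boundary consists of disjoint spheres $\gamma\Sigma$, $\gamma\in\Gamma$. Filling them with balls gives $\widetilde N$.

Each of these spheres separates the simply connected manifold $\widetilde X$. Let $W$ be the closed side of $\Sigma$ away from $\widetilde N_0$, so that

$$\widetilde X=\widetilde N_0\cup\bigsqcup_{\gamma\in\Gamma}\gamma W .$$

Define $r:S\to\Gamma$ by $r(s)=\gamma$ for $s\in\gamma W$, and extend $r$ simplicially. Then

$$f=r\circ F:\widetilde X\to K(\Gamma)$$

is $\Gamma$-equivariant. It suffices to show that $f|_\Sigma$ is null-homotopic. We can then extend $f|_{\widetilde N_0}$ over one of the missing balls, and over the others by equivariance.

**Step 1: $f|_W$ is constant outside a compact set.** Choose a compact set $C\subset\widetilde X$ whose $G$-translates cover $\widetilde X$. The compact set $F(C)$ lies in a finite subcomplex of $K(S)$. Choose a compact connected set $C'\subset\widetilde X$ containing $C$ and the vertices of that subcomplex.

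Only finitely many translates of $C'$ meet $\Sigma$. Suppose that $y\in W$ lies in none of these, and choose $g\in G$ with $y\in gC$. The connected set $gC'$ contains $y$ and misses $\Sigma$, so it lies in $W$. By equivariance, it contains every vertex occurring in $F(y)$. Hence $f(y)$ is the vertex $1\in\Gamma$.

**Step 2: $f|_\Sigma$ is null-homotopic.** The manifold $W$ is orientable, since it lies in $\widetilde X$. Its boundary $\Sigma$ is therefore homologous in $W$ to a cycle outside any given compact set $L\subset W$. Explicitly, attach a ball $D$ to $W$ along $\Sigma$, and take the boundary of the orientation class in $H_n\bigl(W\cup D,\,W\setminus(L\cup D)\bigr)$ given by [H, Lemma 3.27].

By Step 1, it follows that $f_*[\Sigma]=0$ in $H_{n-1}(K(\Gamma);\mathbb Z)$. The complex $K(\Gamma)$ is $(n-2)$-connected, being the $(n-1)$-skeleton of a contractible complex. Since $n\geq3$, the Hurewicz theorem shows that $f|_\Sigma$ is null-homotopic. ∎

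## 5. Complements

Nothing in this section is needed for Theorems A and B.

### The torsion hypothesis

When $n$ is prime, elements of order exactly $n$ cannot be allowed. Let $\mathbb Z/n$ act freely and orthogonally on the unit sphere $S^n$. The quotient $N$ is $\mathbb{RP}^2$ or a lens space, so it is essential.

Let $S$ be an orbit. For $y\in S^n$ and $s\in S$, give the shortest geodesic from $y$ to $s$ a weight proportional to $\max(\langle y,s\rangle+\frac12,0)$. This weight vanishes near $y=-s$. The weights do not all vanish, because $\sum_{s\in S}s=0$.

The resulting probability measures are continuous and equivariant in $y$. They descend to $N$ and show that $\operatorname{dcat}N<n$. For earlier upper bounds on projective and lens spaces, see [DJ, KW, JO].

### Three-manifolds

**Corollary C** ([J, Theorem 3]). *Let $M$ be a closed $3$-manifold with torsion-free fundamental group. Then $\operatorname{dcat}M=\operatorname{cat}M$. The value is $1$, $2$ or $3$ according as $\pi_1M$ is trivial, nontrivial and free, or not free.*

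*Proof.* These are the values of $\operatorname{cat}M$ by [GG]. In the first case $\operatorname{dcat}M\ge1$, because $M$ is not contractible.

In the second case, an orientable cover of degree at most two has $b_1>0$. By Poincaré duality, its rational cup-length is at least $2$. By [DJ], rational cup-length bounds $\operatorname{dcat}$ from below, and passing to a cover does not increase $\operatorname{dcat}$. Hence $\operatorname{dcat}M\geq2$.

In the third case $M$ is essential, because a closed manifold whose category equals its dimension is essential [KR]. Theorem A applies. ∎

### Generalized sums and Alexandrov spaces

**Corollary D.** *Let $\phi:X\to Z$ be a map of compact connected metric ANRs, with $Z$ aspherical. If $\phi$ is nonzero on $H_n(-;A)$ for some abelian group $A$, then $\operatorname{dcat}X\ge n$.*

*Proof.* Compact ANRs have the homotopy type of finite complexes [W]. So $\Gamma=\pi_1Z$ is torsion-free [H, Proposition 2.45], and $Z\simeq\Delta(\Gamma)/\Gamma$.

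Suppose that $\operatorname{dcat}X<n$. In Lemma 1, identify $S$ with $G$, and compose $F$ with the map $K(G)\to K(\Gamma)$ induced by $\phi_*:G\to\Gamma$. The composite descends to a map $X\to\Delta(\Gamma)/\Gamma$ with image in the $(n-1)$-skeleton. This map induces $\phi_*$ on fundamental groups, up to conjugacy, so it is homotopic to $\phi$. Hence $\phi$ vanishes on $H_n$, a contradiction. ∎

Theorem 4 of [J] follows by applying this to the degree-one collapse of a generalized connected sum onto an aspherical pseudomanifold.

A closed Alexandrov $n$-space has a mod $2$ fundamental class [Mi]. For a connected sum along regular points, the collapse $M\#N\to N$ preserves this class, since it is a homeomorphism over an open set of regular points. Thus $\operatorname{dcat}(M\#N)=\operatorname{cat}(M\#N)=n$ whenever $N$ is aspherical. This contains Theorems 6 and 7 of [J], without their manifold or orientability hypotheses.

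### The statement on doubles

The remaining theorem in the introduction of [J], Theorem 5, does not hold as stated. It asserts in particular that the double $DP$ of $P=T_0\times T_0$ has $\operatorname{dcat}DP=4$, where $T_0$ is a torus with an open disc removed.

However, $DP=\partial(P\times I)$, and the $5$-manifold $P\times I$ has a handle decomposition with handles of index at most $2$. Dually, it is built from its boundary with handles of index at least $3$. So $\pi_1DP\cong\pi_1P$ is a product of two free groups, and has a $2$-dimensional classifying space. Therefore $DP$ is not essential, and [KR] gives
$$\operatorname{dcat}DP\le\operatorname{cat}DP\le3.$$
The proof in [J] uses a map $P/\partial P\to T^2\times T^2$ induced by the inclusion of $P$, but that inclusion is not constant on $\partial P$.

## References

[CLOT] O. Cornea, G. Lupton, J. Oprea, D. Tanré, *Lusternik–Schnirelmann Category*, Math. Surveys Monogr. 103, AMS, 2003.

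[Dr] A. Dranishnikov, *Distributional topological complexity of groups*, arXiv:2404.03041.

[DJ] A. Dranishnikov, E. Jauhari, *Distributional topological complexity and LS-category*, arXiv:2401.04272.

[GG] J. C. Gómez-Larrañaga, F. González-Acuña, *Lusternik–Schnirelmann category of 3-manifolds*, Topology 31 (1992), 791–800.

[GL] M. Gromov, H. B. Lawson, *Positive scalar curvature and the Dirac operator on complete Riemannian manifolds*, Publ. Math. IHÉS 58 (1983), 83–196.

[H] A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.

[J] E. Jauhari, *Distributional category of manifolds*, arXiv:2408.11036.

[JK] E. Jauhari, B. Knudsen, *Motion planning invariants and families of subgroups*, arXiv:2609.30579.

[JO] E. Jauhari, J. Oprea, *On distributional one-category, diagonal distributional complexity, and related invariants*, arXiv:2508.06973.

[KR] M. Katz, Yu. Rudyak, *Lusternik–Schnirelmann category and systolic category of low-dimensional manifolds*, Comm. Pure Appl. Math. 59 (2006), 1433–1456.

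[KW] B. Knudsen, S. Weinberger, *Analog category and complexity*, arXiv:2401.15667.

[Mi] A. Mitsuishi, *Orientability and fundamental classes of Alexandrov spaces with applications*, arXiv:1610.08024.

[W] J. E. West, *Mapping Hilbert cube manifolds to ANR's: a solution of a conjecture of Borsuk*, Ann. of Math. 106 (1977), 1–18.
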